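\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\rm Definition}
\newtheorem{example}[theorem]{\rm Example}
\newtheorem{remark}[theorem]{\rm Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\Bulk}{\mathrm{Bulk}}
\newcommand{\Edge}{\mathrm{Edge}}
\newcommand{\bb}{\mathrm{b}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Bulk-edge correspondence for interacting systems]
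{Bulk-edge correspondence for interacting $\SU$-symmetric systems without a surface gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a bulk-edge correspondence for three-dimensional lattice systems with spin rotation symmetry, allowing interactions and disorder of any strength and assuming no gap at the surface. The deviation of the surface spin Hall conductance from the values prescribed by a bulk $\Z_2$-index is bounded, with an optimal constant, by the low-energy spin fluctuations. In particular, a symmetric surface of a nontrivial bulk is never an insulator, and two-dimensional spin insulators have integer spin Hall conductance whether or not they are gapped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The physical content of the bulk-edge correspondence is that a nontrivial bulk prevents its boundary from being an ordinary insulator.
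In this paper, we prove a quantitative form of this statement for strongly interacting systems in three dimensions with spin rotation symmetry.
The surface may be gapless, disordered or topologically ordered.

For independent electrons, the correspondence goes back to Y.~Hatsugai \cite{Hat}.
It was extended to disordered systems by J.~Kellendonk, T.~Richter and H.~Schulz-Baldes \cite{KRS}, and to the $\Z_2$-invariant by G.~M. Graf and M.~Porta \cite{GP}.
S.~Hayashi derived it from the cobordism invariance of the index \cite{Hay}.
An important feature of the one-particle theory is that localization can replace the spectral gap.
It suffices for the quantization of the Hall conductance \cite{BES} and for the bulk-edge correspondence \cite{EGS,BY}.
Conversely, a nontrivial bulk excludes localization at the boundary, and not only a gap \cite{PS}.

For interacting systems, the Hall conductance is known to be quantized under a spectral gap together with a hypothesis which restricts topological order \cite{HM,BBDF,KS20,BCFO}.
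M.~B. Hastings also treated a many-body mobility gap on a torus \cite{Has}.
Invariants of gapped states with nonabelian symmetry were constructed in \cite{KS22,AKY}.
Transport along one-dimensional edges has been computed at weak coupling \cite{MP}.
In three dimensions, interactions change the picture, since many surfaces are expected to become gapped by developing topological order.
C.~Wang and T.~Senthil argued that the type CI topological superconductor, whose symmetries are $\SU$ and time reversal, is an exception \cite{WS}.
The reason is the parity anomaly \cite{Re}.
See \cite{CO,CHJ} for related arguments in topological field theory.
These arguments concern gapped surfaces.
They leave open a surface whose low-energy excitations are localized or carry no spin, and they give no lower bound on a response function.

We define an index $\I_\Bulk\in\Z_2$ for every gapped time-reversal invariant ground state of an $\SU$-invariant Hamiltonian on $\Z^3$.
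For a ground state on a half-space, we split the surface response at an arbitrary energy inside the bulk gap, using a cutoff $\chi$.
Let $\sigma_\chi$ be the contribution of higher energies to the Kubo formula for the spin Hall conductance.
Let $\kappa_\chi$ be the contribution of lower energies to the coefficient of $|q|^2$ in the spin structure factor.
Our main result (Theorem~\ref{main}) is the inequality
\begin{equation}\label{ineq}
 \vartheta(1-\vartheta)\le 8\pi\kappa_\chi,
 \qquad
 \vartheta=\dist\big(\sigma_\chi-\tfrac12\I_\Bulk,\ \Z\big).
\end{equation}
The constant $8\pi$ is optimal.
In the spirit of \cite{Ko,SWM}, we call the surface a spin insulator if $\kappa_\chi$ tends to zero with the cutoff energy.
There are three consequences.
An insulating surface satisfies the bulk-edge correspondence $2\sigma\equiv\I_\Bulk \pmod 2$.
A strictly two-dimensional spin insulator has $\sigma\in\Z$, with no hypothesis on a gap or on anyons.
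Finally, a symmetric surface of a nontrivial bulk satisfies the universal bound $\kappa_\chi\ge 1/(32\pi)$ for every cutoff, so its spin polarizability is infinite.

The proof goes as follows.
We correct a slowly varying $\SU$ gauge transformation by a unitary which removes its high-energy effect to first order.
In the bulk, a corrected transformation of degree one multiplies the ground state by a sign, and this sign is the bulk index (Proposition~\ref{bulk}).
We then move such a transformation from the vacuum into the bulk, which gives an almost closed curve of states (Lemma~\ref{endpoint}).
Its speed is controlled by $\kappa_\chi$, and its geometric phase is $\pi\I_\Bulk-2\pi\sigma_\chi$ (Lemma~\ref{phase}).
An isoperimetric inequality in projective Hilbert space gives \eqref{ineq}.
Thus the bulk index is invariant under cobordisms by symmetric insulators, and \eqref{ineq} is a quantitative version of this invariance.

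Several ingredients are borrowed.
The correction is a quasi-adiabatic one \cite{HW}, as in \cite{BBDF,KS20,Te}.
Moving a gauge defect through the surface is a familiar physical argument \cite{WS}.
The isoperimetric inequality is that of \cite{Mo,HS}.
Y.~Onishi and L.~Fu bounded the Hall conductance of a gapped state by its total structure factor \cite{OF}.
In \eqref{ineq}, by contrast, the two sides come from complementary energy ranges, and only the fractional part of the conductance appears.

For an interacting bulk, we assume that the half-space state approaches the bulk state away from the surface.
In Sect.~\ref{sec:7}, we prove this for quadratic bulk Hamiltonians with arbitrary surface interactions, and we identify $\I_\Bulk$ with half of the winding number modulo two.

\section{Preliminaries}
We write $\langle x\rangle=1+|x|$.
The symbol $O(z^{-\infty})$ denotes a quantity bounded by $C_n\langle z\rangle^{-n}$ for every $n$.

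\subsection{Quantum lattice systems}
Let $\Lambda$ be $\Z^3$ or $\Lambda_+=\Z^2\times\Z_{\ge0}$, and let $N_r(x)$ be the ball in $\Lambda$ of radius $r$ about $x$.
Each site carries a $\Z_2$-graded Hilbert space of uniformly bounded dimension, with an even unitary representation $\rho_x$ of $\SU$.
This covers spin systems and lattice fermions.
Let $s=(s^1,s^2,s^3)$ be half of the Pauli matrices, and define $S_x=(S^1_x,S^2_x,S^3_x)$ by $\rho_x(e^{if\cdot s})=e^{if\cdot S_x}$.
Let $\A_X$ be the graded tensor product of the site algebras in $X$.
All states are even.
Until Sect.~\ref{sec:7}, operators are even unless stated otherwise, so operators with disjoint supports commute.
{\em Time reversal} is an antilinear $*$-automorphism $T$ which acts site by site, preserves the grading and satisfies $TS_x=-S_x$.

A {\em Hamiltonian} is a formal sum $H=\sum_xh_x$ of uniformly bounded, self-adjoint, $\SU$-invariant terms $h_x\in\A_{N_R(x)}$, for some fixed $R$.
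We put $\LL=[H,\cdot\,]$, $\delta=i\LL$ and $\tau_t=e^{t\delta}$.
A state $\omega$ is a {\em ground state} if $\omega(B^*\LL B)\ge0$ for all local $B$, even or odd.
Its GNS representation contains a cyclic vector $\Omega$ and an operator $H_\omega\ge0$ with $\tau_t(B)\Omega=e^{itH_\omega}B\Omega$.
We say that $\omega$ has a {\em gap} $\Delta>0$ if $H_\omega\ge\Delta$ on $\Omega^\perp$.
We use the Lieb--Robinson bound and the exponential clustering theorem in the following form.

\begin{theorem}[\cite{HK,NS,NSY}]\label{LR}
\mbox{}
\begin{enumerate}
\item Let $B\in\A_X$ be even or odd. Let $\tau^Y$ be the dynamics generated by the terms supported in a set $Y$ containing the $r$-neighborhood of $X$. Then $\|\tau_t(B)-\tau^Y_t(B)\|\le C|X|\|B\|e^{v|t|-r}$.
\item If $\omega$ has a gap, then for $B\in\A_X$ and $B'\in\A_Y$,
\[
|\omega(BB')-\omega(B)\omega(B')|\le C|X||Y|\|B\|\|B'\|e^{-\mu\dist(X,Y)}.
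\]
\end{enumerate}
The constants $C,v,\mu>0$ depend only on $R$, on $\sup_x\|h_x\|$ and, in {\rm (2)}, on the gap.
\end{theorem}

\begin{definition}
A bounded family $(B_x)_{x\in\Lambda}$ is {\em almost local} if $\dist(B_x,\A_{N_r(x)})=O(r^{-\infty})$, uniformly in $x$ and in any further parameters.
\end{definition}

We call a function $F$ {\em admissible} if $F(E)=\int u(t)e^{itE}dt$ with $\int\langle t\rangle^n|u(t)|dt<\infty$ for all $n$.
We then put $F(\LL)B=\int u(t)\tau_t(B)dt$.
In a ground state, $F(\LL)B\,\Omega=F(H_\omega)B\Omega$.

\begin{lemma}\label{local}
Let $(B_x)$ and $(B'_x)$ be almost local, let $F$ be admissible, and let $|c(x,y)|\le C\langle x-y\rangle^p$.
Then the families $\sum_yc(x,y)[B'_y,B_x]$ and $F(\LL)B_x$ are almost local.
\end{lemma}
\begin{proof}
Approximation in disjoint balls gives $\|[B'_y,B_x]\|=O(|x-y|^{-\infty})$.
For the first family, drop the terms with $|x-y|>r/2$ and approximate the other operators in balls of radius $r/2$.
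For the second, drop the times $|t|>r/(4v)$, approximate $B_x$ in $N_{r/2}(x)$ and use Theorem~\ref{LR}~(1).
\end{proof}

\subsection{The isoholonomic inequality}
We need the inequality of \cite{Mo,HS} for curves which are only approximately closed.

\begin{lemma}\label{iso}
Let $\psi(t)$, $0\le t\le2\pi$, be a $C^1$ curve of unit vectors with $\langle\psi,\dot\psi\rangle=0$ and $\|\dot\psi\|\le M$.
Suppose that $\|\psi(2\pi)-e^{2\pi i\theta}\psi(0)\|\le\eta\le1$, where $0\le\theta\le1$.
Then $\theta(1-\theta)\le M^2+C(1+M)\eta$ with an absolute constant $C$.
\end{lemma}
\begin{proof}
Put $\phi(t)=\psi(t)+\frac{t}{2\pi}(e^{2\pi i\theta}\psi(0)-\psi(2\pi))$.
Since $\phi(2\pi)=e^{2\pi i\theta}\phi(0)$, we can expand $\phi$ in the functions $e^{i\lambda t}$ with $\lambda=m+\theta$, $m\in\Z$.
We have $\lambda^2+(1-2\theta)\lambda-\theta(1-\theta)=m(m+1)\ge0$.
By Parseval's identity,
\[
 \int_0^{2\pi}\Big(\|\dot\phi\|^2+(1-2\theta)\langle\phi,-i\dot\phi\rangle-\theta(1-\theta)\|\phi\|^2\Big)dt\ge0 .
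\]
Replacing $\phi$ by $\psi$ changes the integrand by at most $C(1+M)\eta$.
\end{proof}

\section{Setup}
Objects which belong to the bulk carry the superscript $\bb$.

\begin{assumption}[Bulk gap]\label{gap}
The bulk Hamiltonian $H^\bb=\sum_{x\in\Z^3}h^\bb_x$ satisfies $Th^\bb_x=h^\bb_x$.
We are given a ground state $\omega^\bb$ with a gap $\Delta$ such that $\omega^\bb(TB)=\overline{\omega^\bb(B)}$.
\end{assumption}

We assume neither periodicity nor the absence of topological order.

\begin{definition}[Edge Hamiltonian]
Consider a system on $\Lambda_+$ whose sites and time reversal agree with those of the bulk for $x_3\ge R$.
An {\em edge Hamiltonian} is a Hamiltonian $H$ of this system with $h_x=h_x^\bb$ for $x_3\ge2R$.
The remaining terms are arbitrary and need not be $T$-invariant.
\end{definition}

Operators of the two systems are compared in a graded tensor product containing both algebras.
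If the bulk sites are one-dimensional, we obtain an arbitrary two-dimensional system.

\begin{definition}[Surface state]
A ground state $\omega$ of an edge Hamiltonian is a {\em surface state} if, for some $p$ and all $n$,
\begin{equation}\label{approach}
 |\omega(B)-\omega^\bb(B)|\le C_n|X|^p\|B\|\,z^{-n}
\end{equation}
whenever $B\in\A_X$ and $X\subset\{x_3\ge z\}$ is finite, with $z\ge R$.
\end{definition}

For a two-dimensional system, condition \eqref{approach} is empty.

\begin{definition}\label{order}
For fixed $r$, consider all surface averages
\[
 \bar B=L^{-2}\sum_{x_3=0,\ |x|\le L}B_x,\qquad B_x=B_x^*\in\A_{N_r(x)},\quad\|B_x\|\le1 .
\]
We say that $\omega$ has {\em no long-range order} if $\sup\|(\bar B-\omega(\bar B))\Omega\|\to0$ as $L\to\infty$, for every $r$.
We say that {\em time reversal is unbroken} if $Th_x=h_x$ for all $x$, and $\sup\|\bar B\Omega\|\to0$ for every $r$, where the supremum is now over families with $TB_x=-B_x$.
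\end{definition}

\begin{remark}\label{ergodic}
Factor states are clustering \cite[Theorem 2.6.10]{BR}.
Hence a factor state which is periodic along the surface has no long-range order.
By the ergodic theorem, the same holds almost surely for a stationary random family of factor states.
No rate of decay is needed.
If $H$ and $\omega$ are $T$-invariant and there is no long-range order, then time reversal is unbroken.
\end{remark}

A {\em cutoff} is an even function $\chi\in C_c^\infty(-\Delta,\Delta)$ with $0\le\chi\le1$ and $\chi=1$ near $0$.
We put
\[
 F_1(E)=\frac{\chi(E)-1}{iE},\qquad F_2(E)=\frac{1-\chi(E)}{E^2},\qquad F_3(E)=\frac{1-\chi(E)^2}{E^2}.
\]
These functions are admissible.
Indeed, if $w$ is the kernel of $\chi$, then $F_1$ has the real odd kernel $w_1(t)=\mathrm{sgn}(t)\int_{|t|}^\infty w$, the function $F_2$ has the real even kernel $\int_{|t|}^\infty w_1$, and $F_3=(1+\chi)F_2$.
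Integration by parts gives, on almost local operators,
\begin{equation}\label{calculus}
 F_1(\LL)\delta=\chi(\LL)-1,\qquad F_1(\LL)=\delta F_2(\LL).
\end{equation}

We call an almost local self-adjoint family {\em $T$-even} or {\em $T$-odd} if $TB_x=\pm B_x+O(x_3^{-\infty})$.
In the bulk system, and whenever all $h_x$ are $T$-invariant, we require $TB_x=\pm B_x$ exactly.
For real $c$, the family $\sum_yc(x,y)\,i[B'_y,B_x]$ is $T$-odd if $B$ and $B'$ have the same parity, and $T$-even otherwise.
By $T\tau^\bb_t=\tau^\bb_{-t}T$ and Theorem~\ref{LR}~(1), the map $F_1(\LL)$ reverses the parity, while $F_3(\LL)$ preserves it.

\begin{lemma}\label{decay}
Let $\omega$ be a surface state and let $(B_x)$ be $T$-odd. For $x_3,y_3\ge z$, we have
\[
 \omega(B_x)=O(z^{-\infty}),\qquad |\omega(B_xB_y)|\le C\langle x-y\rangle^{-4}+O(z^{-\infty}),
\]
and $\|\chi(H_\omega)S^a_x\Omega\|=O(z^{-\infty})$.
In the bulk system, the same holds without the terms $O(z^{-\infty})$.
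\end{lemma}
\begin{proof}
In the bulk, $T$-invariance gives $\omega^\bb(B_x)=0$, and clustering gives the second bound.
The gap gives $\chi(H_{\omega^\bb})S_x^a\Omega^\bb=\omega^\bb(S^a_x)\Omega^\bb=0$.
In the half-space, replace $B_x$ by an exactly $T$-odd self-adjoint element of $\A_{N_{z/2}(x)}$, with an error $O(z^{-\infty})$.
The new family is almost local uniformly in $z$, so the first two bounds follow from \eqref{approach}.
Similarly, $(\chi(\LL)S^a_x)^2$ and $(\chi(\LL^\bb)S^a_x)^2$ are within $O(z^{-\infty})$ of a common element of $\A_{N_{z/2}(x)}$.
This gives the last bound.
\end{proof}

\section{Bulk index, edge index and the bulk-edge correspondence}
In either system, let $D^a_{j,x}=\sum_y(y-x)_jS^a_y$ be the formal spin dipole moment about $x$.
It will occur only in commutators.
We define the spin current and its filtered version by
\[
 J^a_{j,x}=i[h_x,D^a_{j,x}],\qquad k^a_{j,x}=F_1(\LL)J^a_{j,x}\qquad(a,j=1,2,3).
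\]
Both transform as vectors in the index $a$.
The family $J$ is $T$-even and the family $k$ is $T$-odd.

A {\em gauge transformation} is a smooth map $g\colon\R^3\to\SU$ equal to $1$ outside a compact set.
Its degree $\deg g\in\Z$ determines its homotopy class.
Define $A_j\colon\R^3\to\R^3$ by $g^{-1}\partial_jg=iA_j\cdot s$.
For real $L\ge1$, we put
\begin{equation}\label{V}
 K(A)=\frac1L\sum_{x,j}A_j(x/L)\cdot k_{j,x},\qquad
 V_L(g)=\Big(\prod_x\rho_x\big(g(x/L)\big)\Big)e^{iK(A)} .
\end{equation}

\begin{proposition}\label{bulk}
There is $\I_\Bulk\in\Z_2$, independent of $\chi$, such that for every $g$,
\[
 \lim_{L\to\infty}\omega^\bb\big(V^\bb_L(g)\big)=(-1)^{\I_\Bulk\deg g}.
\]
It is constant along paths which satisfy Assumption~\ref{gap} with uniform constants, and on which each $h^\bb_x$ is continuous and $\omega^\bb$ is weak-$*$ continuous.
\end{proposition}

\begin{definition}[Bulk index]
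We call $\I_\Bulk$ the {\em bulk index}.
\end{definition}

Proposition~\ref{bulk} is proved in Sect.~\ref{sec:6.1}.
For a two-dimensional system, $V_L^\bb=1$ and $\I_\Bulk=0$.
Now let $\omega$ be a surface state, and write $x_\parallel=(x_1,x_2)$.

\begin{definition}[Spin Hall conductance]
We put
\[
 \sigma_\chi(x)=2\pi\sum_{j,l=1}^2\epsilon_{jl}\sum_y\omega\big(i[J^3_{j,y},F_3(\LL)J^3_{l,x}]\big),
\]
which is $O(x_3^{-\infty})$ by Lemma~\ref{decay}.
We call $\omega$ {\em homogeneous} if it has no long-range order and, for every $\chi$, there is a number $\sigma_\chi$ such that
\[
 \lim_{L\to\infty}L^{-2}\sum_{x\in\Lambda_+}\sigma_\chi(x)\varphi(x_\parallel/L)=\sigma_\chi\int_{\R^2}\varphi
 \qquad\text{for all }\varphi\in C_c(\R^2).
\]
\end{definition}

This is the Kubo formula with $E^{-2}$ replaced by $(1-\chi(E)^2)E^{-2}$.
In our units, a filled spin-degenerate band of Chern number one contributes $\pm1$.
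The states of Remark~\ref{ergodic} are homogeneous.

\begin{definition}[Low-energy weight]
For $\varphi\in C_c^\infty(\R^2;\R^3)$, we put
\[
 \xi_{\chi,L}(\varphi)=\sum_{x\in\Lambda_+}\chi(H_\omega)\,\varphi(x_\parallel/L)\cdot\big(S_x-\omega(S_x)\big)\Omega .
\]
The sum converges by Lemma~\ref{decay}. We define
\[
 \kappa_\chi=\sup_{\varphi\ne0}\ \limsup_{L\to\infty}\frac{\|\xi_{\chi,L}(\varphi)\|^2}{\int_{\R^2}|\nabla\varphi|^2}\in[0,\infty].
\]
We call $\omega$ a {\em spin insulator} if $\inf_\chi\kappa_\chi=0$.
\end{definition}

\begin{remark}\label{meaning}
Suppose that $\omega$ is invariant under $\SU$ and under translations along the surface, with dynamical structure factor $S^{33}(q,E)$.
Then $\kappa_\chi\le\limsup_{q\to0}|q|^{-2}\int\chi(E)^2S^{33}(q,E)dE$.
In general, fix a cutoff $\chi_0$, and define the {\em spin polarizability} $\alpha$ in the same way as $\kappa_{\chi_0}$, with $\|H_\omega^{-1/2}\xi\|^2$ in place of $\|\xi\|^2$.
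It measures the second-order energy gain in a slowly varying Zeeman field.
If $\chi\le\chi_0$ is supported in $[-\varepsilon,\varepsilon]$, then $\kappa_\chi\le\varepsilon\alpha$.
Thus every state with finite polarizability is a spin insulator.
This includes gapped states, but places no restriction on the spectrum in the spin singlet sector.
\end{remark}

\begin{definition}[Edge index]
If $\sigma_\chi$ has a limit $\sigma$ as the support of $\chi$ shrinks to $\{0\}$, we define the {\em edge index} by $\I_\Edge=2\sigma\bmod2\in\R/2\Z$.
\end{definition}

Our main theorem is the following.

\begin{theorem}[Bulk-edge correspondence for interacting systems]\label{main}
Let $\omega$ be a surface state.
\begin{enumerate}
\item If $\omega$ is homogeneous, then for every cutoff $\chi$,
\[
 \vartheta(1-\vartheta)\le8\pi\kappa_\chi,\qquad\text{where}\quad\vartheta=\dist\big(\sigma_\chi-\tfrac12\I_\Bulk,\Z\big).
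\]
\item If $\omega$ is a homogeneous spin insulator, then $\sigma$ exists and $\I_\Bulk=\I_\Edge$. In particular, $\sigma\in\Z$ for a two-dimensional system.
\item If $\I_\Bulk=1$ and time reversal is unbroken, then $\kappa_\chi\ge\frac1{32\pi}$ for every cutoff $\chi$. Hence $\omega$ is not a spin insulator, and its spin polarizability is infinite.
\end{enumerate}
\end{theorem}

\begin{example}
The constant $8\pi$ in (1) cannot be lowered.
On $\Z^2$, place one isolated plaquette of spin-$\frac12$ fermions in each $N\times N$ cell.
Give the orbitals of angular momentum $0,1,2,-1$ the energies $-\frac14,\frac14,1,1$.
Take $\chi$ supported in $(-1,1)$ with $\chi(\frac12)=1$.
Each coordinate function connects the filled orbital $0$ to the orbitals $\pm1$, with matrix elements of squared modulus $\frac18$.
The two coordinates differ in phase by $\pm i$.
The transition $0\to1$ gives $\kappa_\chi=1/(16N^2)$.
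The transition $0\to-1$ gives $|\sigma_\chi|=\pi/(2N^2)=8\pi\kappa_\chi$.
So the ratio of the two sides in (1) tends to one as $N\to\infty$.
\end{example}

\begin{remark}
Part (1) also applies to plateau transitions.
Consider a continuous path of two-dimensional Hamiltonians with a weak-$*$ continuous path of factor ground states, all of a fixed range and period.
Suppose that the endpoints are gapped and have different values of $\sigma$.
Since $\sigma_\chi$ is continuous along the path, for every sufficiently narrow $\chi$ there is a point of the path with $\kappa_\chi\ge1/(32\pi)$.
\end{remark}

\begin{remark}
We do not claim that $1/(32\pi)$ is optimal in (3), nor do we bound the dc conductivity.
The weight in (3) may sit at zero energy, as it would for a flat surface band.
No analogue of (2) is expected with $\mathrm{U}(1)$ in place of $\SU$, because of fractional quantum Hall states.
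\end{remark}

\section{Slowly varying gauge transformations}
In this section, we compute the derivative of $V_L$ along a path, in either system.
We write $\OO_m$ for any $L$-dependent operator of the form
\[
 B=L^{-m}\sum_{|x|\le CL}B_x,
\]
where $(B_x)$ is a $T$-odd family, uniformly in $L$ and in the parameter of the path.
Its norm is $O(L^{3-m})$.
By Lemma~\ref{local}, we have $i[\OO_m,\OO_{m'}]=\OO_{m+m'}$.
Note that $K(A)=\OO_1$.

\begin{lemma}\label{small}
Let $B=\OO_2$.
In the bulk, $\|B\Omega^\bb\|=O(L^{-1/2})$.
In a surface state, $\|B\Omega\|=O(1)$, and the following hold as $L\to\infty$.
\begin{enumerate}
\item If there is no long-range order, then $\|(B-\omega(B))\Omega\|\to0$.
\item If time reversal is unbroken, then $\|B\Omega\|\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the bulk, Lemma~\ref{decay} gives $\|B\Omega^\bb\|^2\le CL^{-4}L^3$.
In the half-space, the same lemma shows that the sites with $x_3\ge L^{1/2}$ contribute a vector of norm $O(L^{-1/2})$ to $B\Omega$.
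It also shows that a single layer $x_3=z\ge1$ contributes at most $C(L^{-1}+z^{-2})$.
Hence the sites with $x_3\ge M$ contribute at most $C(L^{-1/2}+M^{-1})$.
The remaining part of $B$ has norm at most $CM$, which proves $\|B\Omega\|=O(1)$.
Up to a norm error $CMr^{-1}$, this part is a bounded multiple of a surface average as in Definition~\ref{order}, with radius $r+M$.
The average can be taken $T$-odd in case (2).
We let $L\to\infty$, then $r\to\infty$, and then $M\to\infty$.
\end{proof}

In particular, $\|\OO_3\Omega\|=O(L^{-1})$.
Let $g_t$ be a smooth path of gauge transformations with a common compact support, where $t$ runs over a compact interval.
We define $f$, $Q(f)$ and $G_t$ by
\[
 g_t^{-1}\dot g_t=if\cdot s,\qquad Q(f)=\sum_xf(x/L)\cdot S_x,\qquad \frac{d}{dt}V_L(g_t)=iV_L(g_t)G_t .
\]

\begin{lemma}\label{generator}
We have $G_t=\chi(\LL)Q(f)+Y_2+Z_2+\OO_3+O(L^{-1})$, with the last term estimated in norm.
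Here $Y_2$ and $Z_2$ are of the form $\OO_2$, the operator $Z_2$ vanishes in every $\SU$-invariant state, and
\begin{equation}\label{Y2}
 Y_2=L^{-2}\sum_{x,j,l}i\Big[\partial_jf(x/L)\cdot\Big(D_{j,x}+\frac12\sum_yk_{j,y}\Big),\ A_l(x/L)\cdot k_{l,x}\Big].
\end{equation}
\end{lemma}
\begin{proof}
Put $K=K(A)$. Differentiating \eqref{V} and using Duhamel's formula, we get
\[
 G_t=Q(f)+\int_0^1e^{-i\lambda K}Ye^{i\lambda K}d\lambda,\qquad Y=K(\dot A)+i[Q(f),K].
\]
The Maurer--Cartan equation reads $\dot A_l=\partial_lf+f\times A_l$.
Since $k$ is a vector operator, we have $\sum_yi[a\cdot S_y,b\cdot k_{l,x}]=-(a\times b)\cdot k_{l,x}$ for $a,b\in\R^3$.
The two cross products cancel, and we obtain
\[
 Y=K(\nabla f)+\frac1L\sum_{x,l}\sum_yi\big[\big(f(y/L)-f(x/L)\big)\cdot S_y,\ A_l(x/L)\cdot k_{l,x}\big].
\]
By Taylor's formula, the last sum is the part of \eqref{Y2} containing $D_{j,x}$, plus $\OO_3$.
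Thus $Y=\OO_1$, and its third commutator with $K$ has norm $O(L^{-1})$.
Taylor's formula in $\lambda$ now gives
\[
 \int_0^1e^{-i\lambda K}Ye^{i\lambda K}d\lambda=Y+\tfrac i2[K(\nabla f),K]+\OO_3+O(L^{-1}).
\]
In the commutator, we replace $\nabla f(y/L)$ by $\nabla f(x/L)$ at the cost of $\OO_3$.
This gives the other part of \eqref{Y2}.

It remains to treat $Q(f)+K(\nabla f)$.
Since each $h_x$ is $\SU$-invariant,
\[
 \delta Q(f)=\sum_{x,y}\big(f(y/L)-f(x/L)\big)\cdot i[h_x,S_y]
 =\frac1L\sum_{x,j}\partial_jf(x/L)\cdot J_{j,x}+L^{-2}\sum_xr_x ,
\]
where $r_x$ is a real linear combination of the operators $i[h_x,S^a_y]$ with bounded coefficients.
By \eqref{calculus}, we have $Q(f)+K(\nabla f)=\chi(\LL)Q(f)+Z_2$ with $Z_2=-L^{-2}\sum_xF_1(\LL)r_x$.
This is of the form $\OO_2$, and it is a linear combination of components of vector operators.
\end{proof}

The expectation of the second-order term is given by the Kubo formula.

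\begin{lemma}\label{mean}
Let $\omega$ be an $\SU$-invariant surface state. Then
\[
 \omega(G_t)=L^{-2}\sum_{x,j,l}d_{jl}(x)\,(\partial_jf\cdot A_l)(x/L)+O(L^{-1}),
\]
where $d_{jl}(x)=O(x_3^{-\infty})$ and $d_{12}(x)-d_{21}(x)=-\sigma_\chi(x)/(4\pi)$.
\end{lemma}
\begin{proof}
The operators $\chi(\LL)Q(f)$ and $Z_2$ have expectation zero.
An invariant bilinear form on $\R^3$ is a multiple of the inner product.
So \eqref{Y2} gives the stated formula with
\[
 d_{jl}(x)=\omega\big(i[D_{j,x},k_{l,x}]\big)+\tfrac12\sum_y\omega\big(i[k_{j,y},k_{l,x}]\big),
\]
where we omit the upper index $3$. The decay follows from Lemma~\ref{decay}.

For admissible $F$, put $m(F)=\sum_y\omega(i[J_{j,y},F(\LL)J_{l,x}])$.
Since $\omega$ is $\tau$-invariant and $F_1(-E)F_1(E)=(1-\chi)^2/E^2$, the second term of $d_{jl}(x)$ is $\frac12m((1-\chi)^2/E^2)$.
Next, $i[h_y,D_{j,x}]=J_{j,y}$ for all $x$ and $y$, by the invariance of $h_y$.
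The Jacobi identity therefore gives
\[
 \delta\big(i[D_{j,x},B]\big)=\sum_yi[J_{j,y},B]+i[D_{j,x},\delta B]
\]
for local $B$, and by approximation for almost local $B$.
We take $B=F_2(\LL)J_{l,x}$, so that $\delta B=k_{l,x}$.
Since $\omega\circ\delta=0$, the first term of $d_{jl}(x)$ is $-m(F_2)$.
Finally, $\frac12(1-\chi)^2-(1-\chi)=-\frac12(1-\chi^2)$.
Hence $d_{jl}(x)=-\frac12m(F_3)$.
\end{proof}

\section{Proof of the bulk-edge correspondence}
We construct a curve of states whose endpoint is determined by the bulk index (Sect.~\ref{sec:6.1}).
We then express its speed and phase by surface quantities (Sect.~\ref{sec:6.2}).

\subsection{Bulk index and the curve}\label{sec:6.1}

\begin{proof}[Proof of Proposition~\ref{bulk}]
Put $c_L(g)=\omega^\bb(V^\bb_L(g))$.
The operators $S_x$ and $k_{j,x}$ are $T$-odd, so $V^\bb_L(g)$ is fixed by $T$.
Hence $c_L(g)$ is real and lies in $[-1,1]$.
By Lemmas~\ref{decay}, \ref{small} and \ref{generator}, we have $\|G_t\Omega^\bb\|=O(L^{-1/2})$ along every path.
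Therefore
\[
 c_L(g)-c_L(g')\to0\qquad\text{if }\deg g=\deg g'.
\]
For each $\varepsilon>0$, truncating the operators $k_{j,x}$ approximates $V^\bb_L(g)$ within $O(L^{-\infty})$ by a unitary supported in the $\varepsilon L$-neighborhood of the dilated support of $g$.
So, by clustering,
\[
 c_L(gg')-c_L(g)c_L(g')\to0\qquad\text{if $g$ and $g'$ have disjoint supports.}
\]
Given $g$, choose such a $g'$ of the opposite degree.
Then $c_L(g)c_L(g')\to1$, and hence $|c_L(g)|\to1$.
As $c_L(g)$ is real and continuous in $L$, it converges to $\pm1$.
The limit is a multiplicative function of the degree, which defines $\I_\Bulk$.

These estimates are uniform along a segment of cutoffs, and along a path of systems as in the statement.
For fixed $L$, the number $c_L(g)$ is continuous in the parameter by Theorem~\ref{LR}~(1).
For large $L$ it does not vanish, so its sign is constant.
\end{proof}

Let $e=(0,0,1)$.
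Let $n\colon\R^2\to S^2$ be a smooth map of degree one which equals $e$ outside a disk.
Its Jacobian $\varrho=n\cdot(\partial_1n\times\partial_2n)$ satisfies $\int\varrho=4\pi$.
The infimum of $\int|\nabla n|^2$ over such maps is $8\pi$ \cite{BP}.
It is approached by truncations of the inverse stereographic projection.
For $0\le t\le2\pi$, we put
\[
 \gamma_t(x_\parallel)=e^{itn(x_\parallel)\cdot s}e^{-ite\cdot s}.
\]
Then $\gamma_0=\gamma_{2\pi}=1$.
Let $\mathsf R_t$ be the rotation about $e$ given by conjugation with $e^{ite\cdot s}$.
Solving $\dot A_l=\partial_ln+n\times A_l$ for the first factor of $\gamma_t$, we find that the fields of $\gamma_t$ are
\begin{equation}\label{fields}
 f=\mathsf R_t(n-e),\qquad A_l=\mathsf R_t\big(\sin t\ \partial_ln+(1-\cos t)\,n\times\partial_ln\big).
\end{equation}
Take $\beta\in C_c^\infty(-2,2)$ with $0\le\beta\le1$ and $\beta=1$ on $[-1,1]$.
From now on, we use the path
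\[
 g_t(x)=\gamma_{t\beta(x_3)}(x_\parallel).
\]
For $|x_3|\le1$, its fields are given by \eqref{fields}, and $\partial_3f=A_3=0$.

\begin{lemma}\label{endpoint}
In a surface state, $\|V_L(g_{2\pi})\Omega-(-1)^{\I_\Bulk}\Omega\|\to0$.
\end{lemma}
\begin{proof}
On $\{x_3\ge0\}$, the map $g_{2\pi}$ agrees with a gauge transformation $g$ supported in $\{1\le x_3\le2\}$.
Up to sign, its degree is that of $(t,x_\parallel)\mapsto\gamma_t(x_\parallel)$.
In our normalization, $\SU$ has volume $16\pi^2$, and \eqref{fields} gives
\[
 \int f\cdot(A_1\times A_2)\,dt\,dx_\parallel=\int2(1-\cos t)(1-n\cdot e)\varrho\,dt\,dx_\parallel=16\pi^2 .
\]
Thus $\deg g=\pm1$.
By Theorem~\ref{LR}~(1), both $V_L(g_{2\pi})$ and $V^\bb_L(g)$ are within $O(L^{-\infty})$ of a unitary supported on $O(L^3)$ sites with $x_3\ge L/2$.
By \eqref{approach} and Proposition~\ref{bulk}, we get $\omega(V_L(g_{2\pi}))\to(-1)^{\I_\Bulk}$.
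Since $V_L$ is unitary, the claim follows.
\end{proof}

\subsection{The curve and the edge index}\label{sec:6.2}
The next lemma is a version of Goldstone's theorem (compare \cite{LPW}).

\begin{lemma}\label{goldstone}
A surface state with $\kappa_\chi<\infty$ is $\SU$-invariant.
\end{lemma}
\begin{proof}
Let $B$ be local, let $a\in\R^3$ be a unit vector, and put $B'=\sum_xi[a\cdot S_x,B]$.
Let $\varphi\in C_c^\infty(\R^2)$ equal $1$ near the origin, and put $f(x)=\varphi(x_\parallel)\beta(x_3)a$.
The dynamics preserves $\omega$ and commutes with spin rotations. Hence
\[
 \omega\big(i[\chi(\LL)Q(f),B]\big)=\omega\big(i[Q(f),\chi(\LL)B]\big)\longrightarrow\omega\big(\chi(\LL)B'\big)=\omega(B')
\]
as $L\to\infty$.
By Lemma~\ref{decay}, the left-hand side is bounded by $2\|B\|\|\xi_{\chi,L}(\varphi a)\|+o(1)$.
Thus $|\omega(B')|^2\le4\|B\|^2\kappa_\chi\int|\nabla\varphi|^2$.
In two dimensions, a logarithmic cutoff makes the integral arbitrarily small.
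So $\omega(B')=0$.
\end{proof}

\begin{lemma}\label{phase}
Let $\omega$ be a surface state with $\kappa_\chi<\infty$.
Suppose that $\omega$ is homogeneous or that time reversal is unbroken. Then
\[
 \limsup_{L\to\infty}\ \sup_t\|(G_t-\omega(G_t))\Omega\|^2\le\kappa_\chi\int_{\R^2}|\nabla n|^2 .
\]
Moreover, $\int_0^{2\pi}\omega(G_t)dt$ converges to $2\pi\sigma_\chi$ in the first case, and to $0$ in the second.
\end{lemma}
\begin{proof}
By Lemma~\ref{goldstone}, the state is $\SU$-invariant, so $\omega(S_x)=0$.
By Lemmas~\ref{small} and \ref{generator}, we have
\[
 (G_t-\omega(G_t))\Omega=\chi(H_\omega)Q(f)\Omega+o(1)
\]
uniformly in $t$.
By Lemma~\ref{decay}, the sites with $x_3>L$ are negligible.
So the right-hand side is $\xi_{\chi,L}(\mathsf R_t(n-e))+o(1)$.
By invariance, the norm of this vector equals that of $\xi_{\chi,L}(n-e)$.
This proves the first claim.

If time reversal is unbroken, then $\omega(G_t)\to0$ uniformly by Lemma~\ref{small}~(2).
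In the homogeneous case, \eqref{fields} gives
\[
 \int_0^{2\pi}\partial_jf\cdot A_l\,dt=2\pi\,\partial_jn\cdot(n\times\partial_ln)=-2\pi\epsilon_{jl}\,\varrho\qquad(j,l=1,2).
\]
In Lemma~\ref{mean}, the sites with $x_3>L$ are again negligible. Therefore
\[
 \int_0^{2\pi}\omega(G_t)dt=\frac1{2L^2}\sum_{x\in\Lambda_+}\sigma_\chi(x)\varrho(x_\parallel/L)+o(1)\longrightarrow2\pi\sigma_\chi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For (1) and (3), we may assume that $\kappa_\chi<\infty$. Consider the curve
\[
 \psi(t)=\exp\Big(-i\int_0^t\omega(G_{t'})dt'\Big)V_L(g_t)\Omega .
\]
It satisfies $\psi(0)=\Omega$, $\langle\psi,\dot\psi\rangle=0$ and $\|\dot\psi\|=\|(G_t-\omega(G_t))\Omega\|$.
By Lemmas~\ref{endpoint} and \ref{phase}, we have $\psi(2\pi)\to e^{2\pi i\theta}\Omega$.
Here $\theta\in[0,1)$ is congruent to $\frac12\I_\Bulk-\sigma_\chi$ in case (1), and $\theta=\frac12$ in case (3).
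We apply Lemma~\ref{iso} and let $L\to\infty$. This gives
\[
 \theta(1-\theta)\le\kappa_\chi\int_{\R^2}|\nabla n|^2 .
\]
Taking the infimum over $n$ proves the inequalities in (1) and (3).
The statement on the polarizability follows from Remark~\ref{meaning}.

For (2), note that $\chi\le\chi'$ implies $\kappa_\chi\le\kappa_{\chi'}$.
Hence $\kappa_\chi\to0$ as the support of $\chi$ shrinks.
Fix $\chi_0$ with $8\pi\kappa_{\chi_0}<\frac14$.
By (1), we have $\vartheta<\frac12$ on the convex set of cutoffs $\chi\le\chi_0$.
Along a segment of cutoffs, $\sigma_\chi$ is a quadratic polynomial.
So the point of $\frac12\I_\Bulk+\Z$ nearest to $\sigma_\chi$ is the same for all $\chi\le\chi_0$.
By (1) again, $\sigma_\chi$ converges to this point.
\end{proof}

\section{Type CI: 3d topological superconductor}\label{sec:7}
In this section, the bulk is quadratic, while the surface interactions remain arbitrary.

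\subsection{Setup and statement}
Let $c_{x\uparrow}$ and $c_{x\downarrow}$ be vectors of $N$ annihilation operators, and put $\Psi_x=(c_{x\uparrow},c^*_{x\downarrow})$.
Then $S^3_x=\frac12\Psi_x^*\Psi_x$ up to a constant.
Time reversal acts by $c_\uparrow\mapsto c_\downarrow$ and $c_\downarrow\mapsto-c_\uparrow$.
Let $\Pi=\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$.
A quadratic Hamiltonian $\Psi^*\mathsf h\Psi$ is $\SU$-invariant if $\Pi\bar{\mathsf h}\Pi=-\mathsf h$, and $T$ replaces $\mathsf h$ by $\bar{\mathsf h}$.
A bulk of {\em type CI} is given by an invertible operator
\[
 \mathsf h=\begin{pmatrix}\mathsf a&\mathsf b\\ \mathsf b&-\mathsf a\end{pmatrix},
\]
where $\mathsf a$ and $\mathsf b$ are bounded, real, symmetric and of finite range.
Its Fock ground state $\omega^\bb$ satisfies Assumption~\ref{gap}.
The operator $\mathsf h$ anticommutes with $\Pi$, and its off-diagonal block in an eigenbasis of $\Pi$ is $u=\mathsf a+i\mathsf b$.
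In the translation invariant case, we have the winding number \cite{SRL}
\[
 \nu=\frac1{24\pi^2}\int_{\T^3}\Tr(u^{-1}du)^3 .
\]

\begin{theorem}[Bulk-edge correspondence for type CI]\label{CI}
Consider a translation invariant bulk of type CI with $\nu\equiv2\pmod4$.
Let $\omega$ be any ground state of any edge Hamiltonian.
\begin{enumerate}
\item If time reversal is unbroken, then $\kappa_\chi\ge1/(32\pi)$ for every cutoff $\chi$.
\item If $\omega$ is a homogeneous spin insulator, then $\sigma\in\frac12+\Z$.
\end{enumerate}
\end{theorem}

\begin{example}
The symbol $u_0(q)=\sum_j\cos q_j-2+2i\sum_js^j\sin q_j$ has winding number $\pm1$, and $u_0(-q)^{\mathsf T}$ has the same winding number.
So the symmetric operator with symbol
$\left(\begin{smallmatrix}0&u_0(q)\\ u_0(-q)^{\mathsf T}&0\end{smallmatrix}\right)$
defines a nearest-neighbor bulk with $\nu=\pm2$.
\end{example}

\subsection{Proof of the bulk-edge correspondence}
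Theorem~\ref{CI} follows from Theorem~\ref{main} and the next two propositions.
The first does not require periodicity.

\begin{proposition}\label{automatic}
For a bulk of type CI, every ground state of an edge Hamiltonian is a surface state.
\end{proposition}
\begin{proof}
Take $F\in C_c^\infty(-\infty,0)$ equal to $1$ on the negative spectrum of $\mathsf h$.
Let $c_\alpha$ run over the components of all $\Psi_x$ and $\Psi_x^*$, and let $x(\alpha)$ be the site of $c_\alpha$.
The operators $a_\alpha=F(\LL^\bb)c_\alpha$ form a Parseval frame in the space of annihilation operators of $\omega^\bb$.
Their coefficients decay rapidly away from $x(\alpha)$.
Extend $\omega$ to a state on an algebra containing both systems.
In the half-space, $F(\LL)c_\alpha\,\Omega=F(H_\omega)c_\alpha\Omega=0$.
By Theorem~\ref{LR}~(1), it follows that
\begin{equation}\label{empty}
 \omega(a_\alpha^*a_\alpha)=O\big(x_3(\alpha)^{-\infty}\big)\qquad\text{for }x_3(\alpha)\ge0 .
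\end{equation}

Let $\PP_t$ be the map which multiplies normally ordered monomials of degree $m$ by $e^{-mt}$.
It is a contraction.
Indeed, it is the homomorphism induced by the one-particle isometry $\phi\mapsto(e^{-t}\phi,\sqrt{1-e^{-2t}}\,\phi)$, followed by compression to the first Fock space.
For an even self-adjoint $B\in\A_X$, one checks on normally ordered monomials that
\[
 -\frac d{dt}\PP_tB=\sum_\alpha a_\alpha^*[a_\alpha,\PP_tB]+\mathrm{h.c.},\qquad [a_\alpha,\PP_tB]=e^{-t}\PP_t[a_\alpha,B].
\]
Since $\PP_tB\to\omega^\bb(B)$ as $t\to\infty$, integration and the Schwarz inequality give
\[
 |\omega(B)-\omega^\bb(B)|\le2\sum_\alpha\|[a_\alpha,B]\|\,\omega(a_\alpha^*a_\alpha)^{1/2}.
\]
We have $\|[a_\alpha,B]\|\le C_n\|B\|\sum_{y\in X}\langle x(\alpha)-y\rangle^{-n}$.
Together with \eqref{empty}, this proves \eqref{approach} with $p=1$.
\end{proof}

\begin{proposition}
For a translation invariant bulk of type CI, $\I_\Bulk=\nu/2\bmod2$.
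\end{proposition}
\begin{proof}
We apply Theorem~\ref{main}~(2) to a gapped surface which breaks time reversal.
Let $\mathsf h^\#(q)$ and $u^\#(q)$, $q\in\T^2$, be the Toeplitz operators obtained by compression to the half-space.
Take a cutoff $\chi_0$ supported in the gap of $\mathsf h$, and put $\mathsf m=\chi_0(\mathsf h^\#)$.
This operator is real and commutes with $\Pi$, and $\mathsf m(q)$ is a continuous family of compact operators.
The operators $\mathsf h_\pm=\mathsf h^\#\pm\Pi\mathsf m$ satisfy $\mathsf h_\pm^2=(\mathsf h^\#)^2+\mathsf m^2$, so they are invertible.
Their negative spectral projections $P_\pm(q)$ differ by compact operators and define a class $[P_+]-[P_-]\in K^0(\T^2)$.

Up to a fixed sign, this class is the family index of $u^\#$.
This is clear if the kernels have constant dimension and $\chi_0$ is narrow, for then $\mathsf m$ projects onto the kernel and the cokernel.
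Both classes are additive homotopy invariants of Fredholm families.
So the general case follows by adding a trivial bundle to the domain and deforming to a surjective family.
The index of a Toeplitz family inverts the Bott map \cite{At}, as in \cite[Lemma 6.3]{Hay}.
Hence $[P_+]-[P_-]$ has first Chern number $\pm\nu$.

By Fej\'er summation in $q$ and truncation in $x_3$, we now replace $\mathsf m$ by a nearby operator of finite range and finite depth with the same symmetries.
This preserves the invertibility and the $K$-class.
Then $\mathsf h_\pm$ define two edge Hamiltonians which are exchanged by $T$.
Their Fock ground states are gapped and periodic, and they are surface states by Proposition~\ref{automatic}.
So they are homogeneous spin insulators, with $\sigma_-=-\sigma_+$.
Theorem~\ref{main}~(2) gives $\I_\Bulk\equiv\sigma_+-\sigma_-\pmod2$.

It remains to evaluate the Kubo formula.
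On the algebra of pairs $(b_+,b_-)$ of operators with trace class difference, $\Tr'b=\Tr(b_+-b_-)$ is a trace.
Since $\mathsf h_+(q)-\mathsf h_-(q)$ has finite rank, the pairs $\mathsf h=(\mathsf h_+,\mathsf h_-)$ and $P=(P_+,P_-)$, and all pairs below, belong to this algebra.
Up to a common sign, the total currents $\sum_xJ^3_{j,x}$ have the one-particle symbols $\frac12\partial_j\mathsf h$.
For narrow $\chi$, the map $F_3(\LL)$ acts as $\mathrm{ad}_{\mathsf h}^{-2}$ on operators which are off-diagonal with respect to $P$.
Summing the difference of the two functions $\sigma_\chi(x)$ over $x_3$, we get
\begin{align*}
 \sigma_+-\sigma_-&=\frac\pi2\sum_{j,l}\epsilon_{jl}\int_{\T^2}\Tr'\Big(i\,\mathrm{ad}_{\mathsf h}^{-2}\big([P,\partial_j\mathsf h]\big)\,\partial_l\mathsf h\Big)\frac{dq}{(2\pi)^2}\\
 &=\frac12\cdot\frac i{2\pi}\int_{\T^2}\Tr'\big(P[\partial_1P,\partial_2P]\big)dq .
\end{align*}
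In the second step, we used $[P,\partial_j\mathsf h]=[\mathsf h,\partial_jP]$ and the cyclicity of $\Tr'$.
The last expression is half of the first Chern number of $[P_+]-[P_-]$, that is, $\pm\nu/2$.
\end{proof}

\end{document}
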